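\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathscr T}
\newcommand{\Tree}{\mathcal T}
\newcommand{\bP}{\mathbf P}
\newcommand{\be}{\mathbf e}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bh}{\mathbf h}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\seg}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\rot}{Rot}
\DeclareMathOperator{\corot}{Tor}
\DeclareMathOperator{\sgn}{sign}

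\title{Recovering a \textsc{Lévy} process from its $\R$-tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\R$-tree encoded by a function records neither the time parametrization nor the left-right order at its branch points. For Brownian motion this order cannot be recovered. We show that many \textsc{Lévy} processes are nevertheless measurable functions of their tree, seen as a bare rooted metric space. For a process $X$ that immediately visits both half-lines, this happens if and only if $X$ has no Gaussian part and the two trees cut out by its minimum have mutually singular laws. These conditions hold whenever $\P(X_t>0)$ has a limit other than $1/2$ as $t\to0$. In particular, a non-monotone strictly stable process is determined by its tree exactly when it is not symmetric. For excursions of spectrally positive processes we obtain a complete and explicit classification. As an application we settle two questions of \textsc{Aurillard} on the rotation correspondence: for $\alpha\in(1,2)$, the scaling limit of rotated \textsc{Bienaymé} trees determines the $\alpha$-stable tree but is not determined by it, and it is almost surely not isometric to the limit of the co-rotated trees.
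\end{abstract}

\section{Introduction}\label{sct:intro}

A real function $x$ on a segment encodes a rooted $\R$-tree $\T_x$, which describes how the excursions of $x$ above a level split as the level rises. This coding is the usual way to build continuum random trees \cite{Ald93,DLG02}, and it makes sense for càdlàg functions too \cite{Duq06,Pic08,Aur24}. It is very far from being one-to-one. The tree is unchanged by a change of time, and also by the exchange of the two excursions adjacent to a local minimum. To get a Brownian excursion back from its tree, one has to toss a fair coin at every branch point \cite{Ald93}. In this paper we show that for a large class of \textsc{Lévy} processes no extra randomness is needed: the distances in the tree determine the whole path.

The problem comes from the work of \textsc{Aurillard} \cite{Aur24} on the rotation correspondence, a classical bijection between plane trees and binary trees. He proved that, in the stable regime $\alpha<2$, the rotation changes the scaling limit of a large \textsc{Bienaymé} tree from the stable tree into the tree encoded by a stable \textsc{Lévy} excursion. He left open whether either of these limits is a function of the other. We prove that the second one holds strictly more information than the first.

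We now state the results. The coding of trees is recalled in Section~\ref{sct:trees}, and the fluctuation theory that we need in Section~\ref{sct:levy}.

\paragraph{Rigidity of \textsc{Lévy} processes.}
Throughout, $\T_x$ is a rooted compact metric space considered up to root-preserving isometry. It carries no order and no measure. We say that a measure $Q$ on paths with finite duration is \textit{rigid} when there is a \textsc{Borel} map $\Phi$ such that
\[
\Phi(\T_x)=x\quad\text{for $Q$-almost every }x.
\]

Let $X$ be a real \textsc{Lévy} process. We call it \textit{regular} when $0$ is regular for both $(0,\infty)$ and $(-\infty,0)$; this covers all processes with unbounded variation. It \textit{creeps} downwards (resp.\ upwards) when, with positive probability, it first passes a given negative (resp.\ positive) level continuously. Let $\bP$ be the law of $X$ on $[0,\be]$, where $\be$ is an independent standard exponential time. The minimum of this path splits it into two pieces, which encode two trees $\T^-$ and $\T^+$. Finally, $N$ denotes the \textsc{Itô} measure of the excursions of $X$ above its infimum. When we speak of its rigidity, we restrict it to finite durations.

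\begin{thm}\label{thm:main}
For a regular \textsc{Lévy} process $X$, the following assertions are equivalent.
\begin{itemize}
\item[\textup{(a)}] The law $\bP$ is rigid.
\item[\textup{(b)}] $X$ has no Gaussian part, and the laws of $\T^-$ and $\T^+$ are mutually singular.
\end{itemize}
They imply that $N$ is rigid. They hold as soon as $X$ creeps in exactly one direction, or
\begin{equation}\label{eq:skew}
\limsup_{\eps\to0}\ \Bigl|\int_\eps^1\Bigl(\P(X_t>0)-\frac12\Bigr)\frac{\dd t}{t}\Bigr|=+\infty.
\end{equation}
\end{thm}

Condition \eqref{eq:skew} involves no moment or regular variation assumption. For stable processes it is also necessary.

\begin{cor}\label{cor:stable}
Let $X$ be a strictly stable process with index in $(0,2]$ whose paths are not monotone. The law of $(X_t)_{0\le t\le1}$ is rigid if and only if $X$ is not symmetric.
\end{cor}

The processes without negative jumps are those which appear in the study of branching processes. Their excursions encode the splitting trees of \textsc{Lambert} \cite{Lam10} and \textsc{Lambert \& Uribe Bravo} \cite{LUB18}, in which each individual is a segment grafted on its mother. For these processes the criterion can be read from the characteristics, and regularity is not needed.

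\begin{thm}\label{thm:positive}
Let $X$ be a non-deterministic \textsc{Lévy} process with no negative jump, which does not drift to $+\infty$, and let $\Pi$ be its \textsc{Lévy} measure.
\begin{itemize}
\item If $X$ has unbounded variation, then $N$ is rigid if and only if $X$ has no Gaussian part.
\item If $X$ has bounded variation, then $N$ is rigid if and only if $\Pi$ is singular with respect to the \textsc{Lebesgue} measure.
\end{itemize}
\end{thm}

\paragraph{Consequences for the rotation correspondence.}
Fix $\alpha\in(1,2)$. Let $\bx$ be the normalized excursion of the spectrally positive $\alpha$-stable process and $\bh$ its height excursion, so that $\T_\bh$ is the stable tree \cite{DLG02,Duq03}. Let $\mathscr L_\bx$ be the stable looptree \cite{CK14}. Let $\Tree_n$ be a \textsc{Bienaymé} tree conditioned to have $n$ vertices, whose offspring distribution is critical and attracted to an $\alpha$-stable law, and let $b_n$ be the scale of its \textsc{\L{}ukasiewicz} walk. We write $\rot$ for the rotation and $\corot$ for its mirror image, the co-rotation. According to \cite[Corollary~5.8]{Aur24},
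\begin{equation}\label{eq:aurillard}
\Bigl(\frac{b_n}{n}\Tree_n,\ \frac1{b_n}\rot\Tree_n,\ \frac1{b_n}\corot\Tree_n\Bigr)\xrightarrow[n\to\infty]{(d)}\bigl(\T_\bh,\T_\by,\T_\bx\bigr)
\end{equation}
for the \textsc{Gromov-Hausdorff} distance $d_{\rm GH}$. Here $\by=F^\div(\bx)$ is the mirror excursion of $\bx$, a measurable function of $\bx$ with the same law.

In the remarks following his Proposition~1.5, \textsc{Aurillard} asks whether $\T_\bx$ is a measurable function of $\T_\bh$, and conversely. After his Corollary~5.8 he predicts, on the basis of simulations, that $\T_\by\neq\T_\bx$. The next theorem answers both questions.

\begin{thm}\label{thm:excursion}
Assume that $\alpha\in(1,2)$.
\begin{itemize}
\item[\textup{(i)}] The excursion $\bx$ is almost surely a measurable function of $\T_\bx$. So are $\bh$, $\T_\bh$ and $\mathscr L_\bx$.
\item[\textup{(ii)}] Almost surely, the rooted trees $\T_\bx$ and $\T_\by$ are not isometric.
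\item[\textup{(iii)}] The tree $\T_\bx$ is not a measurable function of the pair $(\T_\bh,\mathscr L_\bx)$.
\end{itemize}
\end{thm}

Thus $\T_\bx$, which is a spanning $\R$-tree of $\mathscr L_\bx$ \cite[Proposition~1.5]{Aur24}, holds more information than the space that it spans. In the discrete setting, the inverse of the rotation is defined through the planar order of the binary tree. It turns out that this order is not needed at large scale. Below, $s_T$ and $c_T$ are the \textsc{\L{}ukasiewicz} walk and the contour process of a plane tree $T$, linearly interpolated and with time rescaled to $[0,1]$, and $d_{M_1}$ is \textsc{Skorokhod}'s $M_1$ distance.

\begin{cor}\label{cor:discrete}
Assume that $\alpha\in(1,2)$. Then $b_n^{-1}d_{\rm GH}(\rot\Tree_n,\corot\Tree_n)$ converges in distribution to an almost surely positive variable. Moreover, there are functions $s_n^*$ and $c_n^*$, depending only on the isomorphism class of the rooted graph $\rot\Tree_n$, such that
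\[
d_{M_1}\Bigl(s_n^*,\frac1{b_n}s_{\Tree_n}\Bigr)+\Bigl\|c_n^*-\frac{b_n}{n}c_{\Tree_n}\Bigr\|_\infty\xrightarrow[n\to\infty]{(\P)}0.
\]
\end{cor}

Both statements fail for uniform plane trees, the case first studied by \textsc{Marckert} \cite{Mar04}. There the two rotated trees have the same limit \cite[Corollary~5.8]{Aur24}, and the planar order of $\rot\Tree_n$ is uniform given the underlying rooted graph.

\paragraph{Main ideas of the proof.}
Each branch point of $\T_X$ comes from a local minimum of $X$. It carries two subtrees, one visited just before this minimum and one just after. The task is to decide which is which.
\begin{enumerate}
\item If this can be decided at every branch point, then the path is known up to a change of time, and counting small jumps restores the clock.
\item A subtree that the path enters by a jump looks like $\T^-$, and a subtree that it leaves by a jump looks like $\T^+$. This explains condition (b). Under \eqref{eq:skew}, the sets of branching heights along the trunks of $\T^-$ and $\T^+$ have different fractal sizes.
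\item When $X$ creeps downwards there is a third kind of subtree, which the path enters and leaves continuously. For $\bx$ every later subtree is of this kind. Branch points are then dense along both trunks, and the previous test is useless. We count instead the side subtrees that are \textit{taller than their distance to the branch point}. The descent of the path creates such subtrees on both trunks at the same rate, but the ascent creates a comparable number of them on the later trunk only. This is the main estimate, Lemma~\ref{lem:tall}.
\item With a Gaussian part, both subtrees may be of the third kind, and then they can be exchanged.
\end{enumerate}

\paragraph{Links with earlier work.}
\textsc{Duquesne} \cite{Duq06} showed that a real tree \textit{with} a linear order and a measure determines a coding function, and splitting trees are defined in \cite{LUB18} with this extra structure. Theorem~\ref{thm:positive} says exactly when this structure is redundant. \textsc{Picard} \cite{Pic08} counted the small branches in the tree of a \textsc{Lévy} process. In topological data analysis $\T_x$ is called a merge tree, and \textsc{Curry} \cite{Cur18} studied the associated inverse problems for functions with finitely many extrema. Our tools from fluctuation theory are classical. The splitting at the minimum is due to \textsc{Millar} \cite{Mil77} and \textsc{Greenwood \& Pitman} \cite{GP80}, and the reversal in Lemma~\ref{lem:sides} is the idea behind \textsc{Tanaka}'s construction of conditioned walks \cite{Tan89}. Reading a local time from the gaps of a regenerative set, as in Lemma~\ref{lem:thick}, goes back to \textsc{Kingman} \cite{Kin73}. We know of no earlier result recovering a \textsc{Lévy} process from its unordered tree.

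\paragraph{Outline.}
Section~\ref{sct:trees} contains the deterministic part of the argument. In Section~\ref{sct:levy} we describe a regular \textsc{Lévy} process around its local minima. Section~\ref{sct:rigidity} gives the proofs of all the results above, except for four lemmas which compare laws of paths and trees. These lemmas are proved in Section~\ref{sct:lemmas}.

\section{Basics on paths and their $\R$-trees}\label{sct:trees}

\paragraph{Paths.}
Let $\D$ be the standard \textsc{Borel} space of càdlàg functions $x:[0,\zeta]\to\R$, with duration $\zeta=\zeta(x)\in(0,\infty)$, such that $x(0)=0$ and $x(\zeta)=x(\zeta-)$. For any càdlàg function $x$ and $s<t$, the \textit{piece} $x_{[s,t]}\in\D$ is $u\mapsto x(s+u)-x(s)$ on $[0,t-s)$, extended by its left limit. We write $xy$ for the concatenation of $x,y\in\D$, with no jump at the junction, and $Q*Q'$ for the image of $Q\otimes Q'$ by concatenation. The time reversal of $x$ is $\widehat x(t)=x((\zeta-t)-)-x(\zeta)$, with $x(0-)=0$.

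\paragraph{The encoded tree.}
We follow \cite[Section~3.2]{Aur24}. Fill in the jumps of the graph of $x$ with vertical segments, run through this completed graph continuously and injectively, and let $\chi:[0,1]\to\R$ be the spatial coordinate. Then $\T_x$ is the quotient of $[0,1]$ by the pseudo-distance $\chi(u)+\chi(u')-2\min_{[u,u']}\chi$. Its root $\rho$ is the class of the minimizers of $\chi$, and the \textit{height} of a point is its distance to $\rho$. Each time $t$ gives a point $\pi(t)\in\T_x$ with height $x(t)-\inf x$, and
\[
d\bigl(\pi(s),\pi(t)\bigr)=x(s)+x(t)-2\inf_{[s,t]}x\qquad(s\le t).
\]
Clearly $\T_{\widehat x}=\T_x$. The tree does not change if we extend $x-\inf x$ by zero on both sides, so \cite[Proposition~1.1]{Aur24} shows that $x\mapsto\T_x$ is a \textsc{Borel} map into the Polish space of rooted compact metric spaces.

Two theorems of descriptive set theory deal with all questions of measurability \cite[Theorems~14.7 and~15.1]{Kec95}. By the \textsc{Lusin-Souslin} theorem, $Q$ is rigid if and only if $x\mapsto\T_x$ is one-to-one on a \textsc{Borel} set of full $Q$-measure. Next, write $Q\perp_{\T}Q'$ when the images of $Q$ and $Q'$ by $x\mapsto\T_x$ are mutually singular. By the separation theorem for analytic sets, this holds as soon as some property of $\T_x$, invariant by isometry, is true $Q$-a.e.\ and false $Q'$-a.e.

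\paragraph{Local minima and branch points.}
A \textit{local minimum} of $x$ is a time $r\in(0,\zeta)$ at which $t\mapsto x(t)\wedge x(t-)$ is locally minimal. We call $x$ \textit{generic} when its local minima are dense, are continuity points of $x$, and have pairwise distinct values. For a local minimum $r$ of a generic path, set
\[
r^-=\sup\{t<r:x(t)<x(r)\},\qquad r^+=\inf\{t>r:x(t)<x(r)\},
\]
with $\sup\emptyset=0$ and $\inf\emptyset=\zeta$. We call $x_{[r^-,r]}$ the \textit{earlier piece} and $x_{[r,r^+]}$ the \textit{later piece} at $r$.

A \textit{branch point} of a rooted tree is a point whose strict descendants form at least two connected components. Branch points come from interior local minima of $\chi$, and $\chi$ is strictly monotone along each jump. Hence, for a generic path, $r\mapsto\pi(r)$ is a bijection between local minima and branch points. There are exactly two components above $\pi(r)$, since a third one would require another local minimum with the same value. Their closures, rooted at $\pi(r)$, are the trees of the earlier and later pieces. We call them the earlier and later subtrees at $r$.

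Given a set $\mathcal B$ of trees, we say that $x$ is \textit{$\mathcal B$-oriented} when it is generic and, at each local minimum, the earlier subtree belongs to $\mathcal B$ and the later subtree does not. If $\mathcal B$ is \textsc{Borel}, then so is the set of $\mathcal B$-oriented paths, because local minima can be enumerated by intervals with rational endpoints.

\begin{lem}\label{lem:orientation}
If $x$ and $y$ are $\mathcal B$-oriented and $\T_x=\T_y$, then $x=y\circ\theta$ for an increasing homeomorphism $\theta:[0,\zeta(x)]\to[0,\zeta(y)]$.
\end{lem}

\begin{proof}
A root-preserving isometry matches the branch points. It therefore induces a bijection $\theta$ from the local minima of $x$ to those of $y$, with $x(r)-\inf x=y(\theta(r))-\inf y$. As both paths are $\mathcal B$-oriented, it sends earlier subtrees to earlier subtrees.

Let $r_1\neq r_2$ be local minima of $x$. The most recent common ancestor of $\pi(r_1)$ and $\pi(r_2)$ is $\pi(r)$ for a local minimum $r$ lying between $r_1$ and $r_2$, possibly equal to one of them. We have $r_i=r$, $r_i<r$ or $r_i>r$ according as $\pi(r_i)$ is equal to $\pi(r)$, lies elsewhere in its earlier subtree, or lies elsewhere in its later subtree. This determines the order of $r_1$ and $r_2$, so $\theta$ is increasing. An increasing bijection between dense subsets of two open intervals extends to a homeomorphism of their closures. By right-continuity $x-y\circ\theta$ is constant, and it vanishes at $0$.
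\end{proof}

\paragraph{Side subtrees.}
A compact rooted $\R$-tree $\T$ is \textit{planted} when $\T\setminus\{\rho\}$ is non-empty and connected. Fix $v\neq\rho$ in such a tree. The \textit{side subtrees} along the geodesic $\seg{\rho,v}$ are the connected components $C$ of $\T\setminus\seg{\rho,v}$. We denote by $t(C)$ the height of the point where $C$ is attached, and by $h(C)$ the largest distance from a point of $C$ to this point. For $\eps,\lambda,\delta>0$ we set
\begin{equation}\label{eq:statistics}
Z_\eps=\#\{C:h(C)>\eps\vee t(C)\},\qquad
G_\lambda(\delta)=\lambda\int_0^\delta e^{-\lambda(u-g(u))}\dd u,
\end{equation}
where $g(u)=\sup\bigl(\{0\}\cup\{t(C):t(C)\le u\}\bigr)$.

In a planted tree, any two geodesics from the root share an initial segment. By compactness, only finitely many side subtrees have $h(C)$ above a given positive number. So a change of $v$ modifies $Z_\eps$ by an amount bounded in $\eps$, and does not modify $G_\lambda(\delta)$ for small $\delta$. All the properties of $Z$ and $G$ used below are insensitive to such modifications. They are thus properties of the isometry class of $\T$.

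\section{\textsc{Lévy} processes around their minima}\label{sct:levy}

In this section $X$ is regular, $\Pi$ is its \textsc{Lévy} measure and $I_t=\inf_{[0,t]}X$. A hat on an object attached to the law of $X$ denotes the same object for $-X$. Recall that the time reversal of $X_{[0,\be]}$ has law $\widehat\bP$.

\subsection{Known facts from fluctuation theory}\label{ssct:known}

The following facts can be found in \cite[Chapters~III, IV and~VI]{Ber96} and \cite[Chapters~5 to~7]{Kyp14}.

\paragraph{Excursions above the infimum.}
Let $L$ be a local time of $X-I$ at $0$. The excursions of $X-I$ form a \textsc{Poisson} point process in this local time, stopped at the first infinite excursion if there is one. Its intensity $N$ has infinite mass. Under $N$, the strong \textsc{Markov} property holds at positive stopping times, with the transitions of $X$ killed when it leaves $(0,\infty)$. For an excursion, we denote by $h$ its supremum and by $u\ge0$ the amount by which its final jump lowers $I$. The quantities
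\[
n(a)=N(h>a)\quad(a>0),\qquad k=N(1-e^{-\zeta})
\]
are finite. There is $\beta\ge0$, the drift of the descending ladder height process, such that the value of $-I$ at local time $l$ is $\beta l$ plus the sum of the $u$'s of the excursions completed so far.

\paragraph{Splitting at the minimum.}
The pieces of $X_{[0,\be]}$ before and after its minimum are independent. Their laws $\bP^-$ and $\bP^+$ satisfy $\bP=\bP^-*\bP^+$ and
\begin{equation}\label{eq:WH}
\bP^-(B)=k\,\E\int_0^\infty e^{-t}\1_B(X_{[0,t]})\,\dd L_t,\qquad
\bP^+(B)=\frac1k\,N\int_0^\zeta e^{-s}\1_B(x_{[0,s]})\,\dd s.
\end{equation}
The law $\bP^+$ is the time reversal of $\widehat\bP^-$. The excursions that precede the minimum are distributed as the atoms of a \textsc{Poisson} point process with intensity $\dd l\otimes e^{-\zeta}N$, up to an independent exponential local time $E$ with parameter $k$. We denote by $(l_i,h_i,u_i)_i$ the local times, suprema and final undershoots of this point process, taken on the whole half-line $l>0$, and we set
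\[
H_l=\beta l+\sum_{l_i\le l}u_i.
\]
This is a strictly increasing subordinator, and $H_l/l\to\beta$ almost surely as $l\to0$. Its \textsc{Laplace} exponent $\phi$ is unbounded and satisfies $\phi(\lambda)/\lambda\to\beta$ as $\lambda\to\infty$. Moreover
\begin{equation}\label{eq:fristedt}
1+\frac{\phi(\lambda)}{k}=\frac1{\E[e^{\lambda I_\be}]}=\exp\int_0^\infty e^{-t}\,\E\bigl[1-e^{\lambda X_t};X_t<0\bigr]\frac{\dd t}t.
\end{equation}

\paragraph{Creeping.}
A regular process is not a compound \textsc{Poisson} process with drift, so $X_t$ has no atom for $t>0$ \cite[Theorem~27.4]{Sat99}. By the compensation formula, $X$ almost surely makes no jump from or onto a given level. For $y>0$, let $\tau_y=\inf\{t:X_t<-y\}$ and
\[
Q_y=\P\bigl(X_{[0,\tau_y]}\in\cdot\,,\ \tau_y<\infty,\ X_{\tau_y}=-y\bigr).
\]
Let $N^c$ be the restriction of $N$ to the finite excursions that end continuously, that is with $x(\zeta-)=0$.

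The process creeps downwards if and only if $\beta>0$. If $\beta=0$, then $Q_y=0$ for all $y$, so that $N^c=0$. If $\beta>0$, then $Q_y\neq0$ for all $y$, and $-I_\be$ has a bounded, continuous and positive density on $[0,\infty)$ \cite[Theorem~5.9]{Kyp14}. In this case $t\mapsto-I_t$ sends $\beta\,\dd L_t$ to the \textsc{Lebesgue} measure on its range, so that \eqref{eq:WH} becomes
\begin{equation}\label{eq:creep}
\bP^-(\dd x)=\frac k\beta\,e^{-\zeta(x)}\int_0^\infty Q_y(\dd x)\,\dd y.
\end{equation}
Finally, $X$ has a Gaussian part if and only if both $\beta$ and $\widehat\beta$ are positive \cite{Mil73,Rog84}.

\subsection{The subtrees at a local minimum}

\begin{lem}\label{lem:generic}
Almost surely, all the pieces of $X$ are generic. Moreover, for a given countable set $D$, almost surely no two distinct local minima of $X$ have values that differ by an element of $D$.
\end{lem}

\begin{proof}
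Take two disjoint segments with rational endpoints. The difference between the infima of $X$ over them is the increment across the gap plus an independent variable, so it has no atom. This proves the second assertion, and with $D=\{0\}$ it shows that the values of local minima are distinct. By regularity and the strong \textsc{Markov} property, $X$ takes values below $X_t$ just after each jump time $t$. By time reversal it takes values below $X_{t-}$ just before. Thus no jump time is a local minimum. For the same reasons, the infimum over a rational segment is smaller than the values at both endpoints, so local minima are dense.
\end{proof}

In particular, $\T_x$ is planted for $\bP^-$, $\bP^+$ and $N^c$-almost every $x$.

\begin{lem}\label{lem:sides}
Under $\bP^-$, the collection of the pairs $(t(C),h(C))$ along $\seg{\rho,\pi(0)}$ is distributed as $(H_{l_i},h_i)_{l_i<E}$. Under $\bP^+$, the same holds along $\seg{\rho,\pi(\zeta)}$, with the corresponding objects for $-X$.
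\end{lem}

\begin{proof}
Under $\bP^-$, the side subtrees are encoded by the excursions above the infimum. The excursion with local time $l_i$ starts at level $-H_{l_i-}$ and the root is at level $-H_E$, so the corresponding pair is $(H_E-H_{l_i-},h_i)$. Given $E$, the map $l\mapsto E-l$ preserves the law of the point process on $(0,E)$, and it turns these pairs into the announced ones. The second assertion follows by time reversal.
\end{proof}

\begin{lem}\label{lem:later}
Let $B\subset\D$ be a \textsc{Borel} set with $\bP^+(B)=N^c(B)=0$. Almost surely, no later piece of $X_{[0,\be]}$ belongs to $B$.
\end{lem}

\begin{proof}
The compensation formula, applied to the final jump, gives
\[
N\bigl(\zeta<\infty,\ x(\zeta-)>0,\ x_{[0,\zeta]}\in B\bigr)=N\int_0^\zeta\1_B(x_{[0,s]})\,\Pi\bigl((-\infty,-x(s)]\bigr)\dd s,
\]
which vanishes by \eqref{eq:WH}. Hence $B$ is negligible for all the finite excursions. Now let $r$ be a local minimum of $X_{[0,\be]}$, and pick a rational $q\in(r^-,r)$. The later piece at $r$ is either a complete excursion of $X_{q+\cdot}$ above its infimum, or the piece of $X_{[q,\be]}$ that follows its minimum. Given $\be>q$, the latter has law $\bP^+$. There are countably many $q$, so the result follows.
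\end{proof}

\section{Rigidity}\label{sct:rigidity}

\subsection{Regular processes}

\paragraph{Proof strategy for Theorem~\ref{thm:main}.}
By Lemma~\ref{lem:later}, the later subtrees are governed by $\bP^+$ and $N^c$. By time reversal, the earlier ones are governed by $\bP^-$ and $\widehat N^c$. So we have to compare the trees of these measures. We state four lemmas to this end, all for a regular process, and we prove them in Section~\ref{sct:lemmas}. The first one is the heart of the matter.

\begin{lem}\label{lem:tall}
If $\beta>0$, then $\bP^-\perp_{\T}N^c$.
\end{lem}

The next two provide the sufficient conditions of the theorem.

\begin{lem}\label{lem:thick}
If $\log(\phi(\lambda)/\widehat\phi(\lambda))$ is unbounded as $\lambda\to\infty$, then $\bP^-\perp_{\T}\bP^+$.
\end{lem}

\begin{lem}\label{lem:spitzer}
If \eqref{eq:skew} holds, then $\log(\phi(\lambda)/\widehat\phi(\lambda))$ is unbounded as $\lambda\to\infty$.
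\end{lem}

The last one gives the obstruction.

\begin{lem}\label{lem:gauss}
If $X$ has a Gaussian part, then neither $\bP$ nor $N$ is rigid.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (b). Since there is no Gaussian part, at least one of $N^c$ and $\widehat N^c$ vanishes. Together with Lemma~\ref{lem:tall}, applied to $X$ or to $-X$, this gives
\[
\bP^-+\widehat N^c\ \perp_{\T}\ \bP^++N^c.
\]
Let $\mathcal B$ be a \textsc{Borel} set of trees that carries the image of the left-hand measure and is negligible for the image of the right-hand one. Lemma~\ref{lem:later}, applied to $X_{[0,\be]}$ and to its time reversal, shows that $X_{[0,\be]}$ is almost surely $\mathcal B$-oriented.

A regular process without Gaussian part has an infinite \textsc{Lévy} measure. By the law of large numbers for \textsc{Poisson} processes, used on rational intervals, almost surely every piece $x$ of $X$ satisfies
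\begin{equation}\label{eq:clock}
\lim_{\eps\to0}\frac{\#\{s\le t:|x(s)-x(s-)|>\eps\}}{\Pi(\R\setminus[-\eps,\eps])}=t\qquad\text{for all }t\in[0,\zeta].
\end{equation}
Let $\mathcal G$ be the \textsc{Borel} set of the $\mathcal B$-oriented paths that satisfy \eqref{eq:clock}. If $x,y\in\mathcal G$ have the same tree, then $x=y\circ\theta$ by Lemma~\ref{lem:orientation}, and \eqref{eq:clock} forces $\theta$ to be the identity. As $\bP(\mathcal G)=1$, we get (a). Next, consider an excursion above the infimum completed before time $\be$. At each of its local minima, it has the same earlier and later pieces as $X_{[0,\be]}$. So all these excursions belong to $\mathcal G$ almost surely, and $N$ is rigid as well.

\smallskip
Assume (a). Lemma~\ref{lem:gauss} rules out a Gaussian part. Let $m$ be the infimum of the laws of $\T^-$ and $\T^+$, and suppose that $m\neq0$. The tree of $X_{[0,\be]}$ is obtained by gluing $\T^-$ and $\T^+$ at their roots, and it determines the path. Thus there is a \textsc{Borel} map $\Psi$, symmetric in its two arguments, with $\Psi(\T^-,\T^+)=(\T^-,\T^+)$ almost surely. By independence, $m\otimes m$-almost every pair $(\mathscr S,\mathscr S')$ satisfies
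\[
(\mathscr S,\mathscr S')=\Psi(\mathscr S,\mathscr S')=\Psi(\mathscr S',\mathscr S)=(\mathscr S',\mathscr S).
\]
So $m$ is carried by a single tree $\mathscr S$, and $\P(\T^-=\mathscr S)>0$. The heights of the branch points of $\mathscr S$ form a countable set $D$. But $\T^-$ has branch points, and the height of each of them is the difference between the values of two distinct local minima of $X$. This contradicts Lemma~\ref{lem:generic}. Hence $m=0$ and (b) holds.

\smallskip
Finally, if exactly one of $\beta$ and $\widehat\beta$ is positive, then $\phi/\widehat\phi$ tends to $0$ or $\infty$. Under \eqref{eq:skew}, $\log(\phi/\widehat\phi)$ is unbounded by Lemma~\ref{lem:spitzer}. In both cases there is no Gaussian part, for otherwise $\phi/\widehat\phi$ would tend to $\beta/\widehat\beta\in(0,\infty)$. Lemma~\ref{lem:thick} then gives (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
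Such a process is regular. The probability $\P(X_t>0)$ does not depend on $t$, and it equals $1/2$ only in the symmetric case \cite[Chapter~VIII]{Ber96}. If $X$ is not symmetric, then $\bP$ is rigid by \eqref{eq:skew}. By \textsc{Fubini}'s theorem the law of $X_{[0,t]}$ is rigid for almost every $t$, hence for $t=1$ by scaling. If $X$ is symmetric, then $X_{[0,1]}$ and its time reversal have the same law and the same tree, while their final values $X_1$ and $-X_1$ differ almost surely.
\end{proof}

\subsection{Processes with no negative jump}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Suppose that $X$ has unbounded variation. It is then regular and it creeps downwards. It creeps upwards only if it has a Gaussian part. The result follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:gauss}.

From now on $X$ has bounded variation, so that $X_t$ is the sum of its jumps minus $ct$, for some $c>0$. We define $Q_y$ as in Section~\ref{ssct:known}; it is now a probability measure. An excursion consists of an initial jump, of size $y$ say, followed by a descent by $y$. We identify it with this descent, which determines it and has the same tree. With $-I$ as local time, we then have
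\[
N=\frac1c\int\Pi(\dd y)\,Q_y.
\]
Under $Q_y$, the tree is the segment $\seg{\rho,\pi(0)}$, of length $y$, on which trees $\T_{x_i}$ are grafted at heights $a_i$. Here the $x_i$ are the excursions of $x$ above its running infimum, and $(a_i,x_i)_i$ is a \textsc{Poisson} point process with intensity $\1_{(0,y)}(a)\,\dd a\otimes N$ (see \cite[Chapter~VII]{Ber96} and \cite{Lam10}). We call the $x_i$ the \textit{children} of $x$.

\smallskip
\textit{Suppose that $\Pi$ is not singular.} Let $A\subset(0,\infty)$ be the set where the density of its absolutely continuous part is positive. Given three descents $w,w',w''$, by $b,b',a$ respectively, let $\langle w,w',w''\rangle$ be the path that follows $w$, jumps by $b'$, then follows $w'$ and $w''$. It is a descent by $a+b$. Let $\mathcal G$ be a \textsc{Borel} set of full $N$-measure. By the \textsc{Mecke} formula for the point process of children, for \textsc{Lebesgue}-almost every $(a,b,b')$ with $a+b\in A$ and $b'\in A$,
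\[
\langle w,w',w''\rangle\in\mathcal G\quad\text{for }Q_b\otimes Q_{b'}\otimes Q_a\text{-a.e. }(w,w',w'').
\]
The set $A\cap(A-a)$ has positive measure for all small $a$. So we can find $a$, and $b\neq b'$ in this set, and a triple of descents for which both $\langle w,w',w''\rangle$ and $\langle w',w,w''\rangle$ belong to $\mathcal G$. These paths are distinct, since they are descents by $a+b$ and $a+b'$. They have the same tree, obtained by gluing the roots of $\T_w$ and $\T_{w'}$ to the point $\pi(0)$ of $\T_{w''}$. Hence $N$ is not rigid.

\smallskip
\textit{Suppose that $\Pi$ is carried by a \textsc{Lebesgue}-null \textsc{Borel} set $S$.} Call \textit{peak} a point of a tree at which the height has a local maximum. As $X_t/t\to-c$ when $t\to0$, the point $\pi(0)$ is a peak $N$-a.e., and its height belongs to $S$. Every other peak is a peak of some $\T_{x_i}$. The heights of the peaks of $\T_{x_i}$ belong to the countable set $D(x_i)$ of the suprema of $x_i-\inf x_i$ over rational intervals. The expected number of children such that $a_i+D(x_i)$ meets $S$ is at most
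\[
\int N(\dd x)\,\mathrm{Leb}\bigl(S-D(x)\bigr)=0.
\]
Thus, $N$-a.e., $\pi(0)$ is the only peak with height in $S$, and the $a_i$ are distinct. The same is then true for the children of $x$, for their children, and so on.

We need two more properties. First, the duration can be read from the tree. Indeed, for $t_0<\dots<t_p=\zeta$, the subtree spanned by the points $\pi(t_j)$ has length $\sum_{j<p}(x(t_j)-\inf_{[t_j,t_{j+1}]}x)$. The supremum of these sums is the negative variation $c\zeta$ of $x$. As $\pi$ is onto \cite[Lemma~3.6]{Aur24}, it is also the supremum of the lengths of all finitely spanned subtrees. Second, $N$-a.e., each rational time $q$ lies in only finitely many nested children. Indeed, their starting times are ascending ladder times of $t\mapsto X_q-X_{(q-t)-}$, which is a copy of $X$. These ladder times are discrete because $0$ is irregular for $(0,\infty)$.

Let $x$ and $x'$ have all these properties, and let $\T_x=\T_{x'}$. An isometry must match the two points $\pi(0)$. So $x$ and $x'$ are descents by the same amount $y$, and their children are matched with the same heights $a_i$, the same trees, and thus the same durations $\zeta_i$. The child $x_i$ starts at time $(y-a_i)/c+\sum_{a_j>a_i}\zeta_j$. Hence the children of $x$ and $x'$ occupy the same time intervals, and $x=x'$ outside these intervals. Repeating the argument inside each child shows that $x=x'$ at every rational time. So $x=x'$, and $N$ is rigid.
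\end{proof}

\subsection{Stable excursions and rotated \textsc{Bienaymé} trees}

\begin{proof}[Proof of Theorem~\ref{thm:excursion}]
By Theorem~\ref{thm:positive}, the \textsc{Itô} measure of the spectrally positive $\alpha$-stable process is rigid. It is a mixture of the laws of $r^{1/\alpha}\bx(\cdot/r)$ over $r>0$. So one of these laws is rigid, and by scaling $\bx=\Phi(\T_\bx)$ almost surely for some \textsc{Borel} map $\Phi$. The other objects in (i) are measurable functions of $\bx$.

Since $\by$ has the law of $\bx$, we also have $\by=\Phi(\T_\by)$. For (ii) it is therefore enough to check that $\by\neq\bx$ almost surely. By \cite[Lemma~A.2]{Aur24}, for each jump time $t$ of $\bx$, the path $\by$ has a jump of the same size at time $1-e(t)$, for some $e(t)\ge t$. The jumps of $\bx$ have distinct sizes. If $\by=\bx$, then every jump time satisfies $t=1-e(t)\le1-t$. This is impossible, as the jump times are dense in $[0,1]$.

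Finally, the height excursion of $\by$ is the time reversal of $\bh$, which encodes $\T_\bh$, and $\mathscr L_\by=\mathscr L_\bx$ (see \cite{Aur24}, after Proposition~5.3 and after Corollary~5.8). If $\T_\bx$ were a measurable function of $(\T_\bh,\mathscr L_\bx)$, then $\T_\by$ would be the same function of the same pair. This contradicts (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
The first assertion follows from \eqref{eq:aurillard} and Theorem~\ref{thm:excursion}(ii). For the second, set $U_n=b_n^{-1}\rot\Tree_n$ and $V_n=(b_n^{-1}s_{\Tree_n},b_nn^{-1}c_{\Tree_n})$. We see $V_n$ as an element of the separable space $D([0,1])\times C([0,1])$, with the distance $\Delta$ given by the sum of $d_{M_1}$ and the uniform distance. By \cite[Theorem~5.4 and Proposition~1.1]{Aur24}, $(U_n,V_n)$ converges in distribution to $(U,V)$, with $U=\T_\by$ and $V=(\bx,\bh)$. The map $F^\div$ is almost surely an involution \cite[Section~5.2]{Aur24}, so $\bx=F^\div(\Phi(U))$. Hence $V$ is a measurable function of $U$.

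The continuity sets of the law of $U$ form an algebra which generates the \textsc{Borel} $\sigma$-field. So for each $\eta>0$ there is a map $\Psi_\eta$ with finitely many values, almost surely continuous at $U$, such that $\P(\Delta(\Psi_\eta(U),V)\ge\eta)\le\eta$. By the portmanteau theorem,
\[
\limsup_{n\to\infty}\P\bigl(\Delta(\Psi_\eta(U_n),V_n)\ge\eta\bigr)\le\eta.
\]
We take $(s_n^*,c_n^*)=\Psi_{\eta_n}(U_n)$, with $\eta_n\to0$ slowly enough.
\end{proof}

\subsection{Comments on the method}

\paragraph{An explicit rule for $\T_\bx$.}
For the spectrally positive stable process, with $-I$ as local time, we have $\beta=1$ and $n(a)=(\alpha-1)/a$. The proof of Lemma~\ref{lem:tall} then gives the following rule, valid almost surely at all the branch points of $\T_\bx$. The ratio $Z_\eps/\log(1/\eps)$ converges to $\alpha-1$ in the earlier subtree, and its upper limit is strictly larger in the later subtree. An arbitrarily small neighbourhood of the branch point is enough to decide.

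\paragraph{What remains open.}
When $X$ does not creep and \eqref{eq:skew} fails, we do not know how to express condition (b) in terms of the characteristics of $X$. We have not treated the non-regular processes with jumps of both signs. Also, Corollary~\ref{cor:discrete} comes with no rate of convergence.

\section{From fluctuation theory to comparisons of trees}\label{sct:lemmas}

We now prove the four lemmas of Section~\ref{sct:rigidity}. The process $X$ is regular throughout, and $Z_\eps$ and $G_\lambda$ are defined in \eqref{eq:statistics}.

\subsection{Lemma~\ref{lem:tall}: counting tall side subtrees}

Assume that $\beta>0$, and set
\[
\Lambda(\eps)=N\bigl(he^{-\zeta};\ \eps<h\le1\bigr).
\]
We first check that $\Lambda(\eps)\to\infty$ as $\eps\to0$. An excursion with local time $l$ starts below the level $-\beta l$, and $X$ visits $(0,\infty)$ at arbitrarily small times. So infinitely many excursions satisfy $l\le1$ and $h>\beta l$, which forces $N(h\wedge1)=\infty$. The claim follows because $n(1)$ and $k$ are finite.

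We treat the descent and the ascent of the path separately.

\begin{lem}\label{lem:descent}
$\bP^-$-almost surely, $Z_\eps/\Lambda(\eps)\to1/\beta$ as $\eps\to0$.
\end{lem}

\begin{proof}
For $\gamma>0$, the count $Z^\gamma_\eps=\#\{i:\eps\vee\gamma l_i<h_i\le1\}$ is a \textsc{Poisson} variable with mean $\Lambda(\eps)/\gamma$, and it has independent increments as $\eps$ decreases. Thus $Z^\gamma_\eps/\Lambda(\eps)\to1/\gamma$ almost surely. By Lemma~\ref{lem:sides} we may take $Z_\eps=\#\{i:l_i<E,\ h_i>\eps\vee H_{l_i}\}$. Fix $\gamma>\beta$. We have $H_l\ge\beta l$ for all $l$, and $H_l\le\gamma l$ for small $l$. Therefore
\[
Z^\gamma_\eps-O(1)\le Z_\eps\le Z^\beta_\eps+O(1),
\]
where the error terms count finitely many atoms and do not depend on $\eps$. It remains to let $\gamma$ decrease to $\beta$.
\end{proof}

\begin{lem}\label{lem:ascent}
$\bP^+$-almost surely, $\limsup_{\eps\to0}Z_\eps/\Lambda(\eps)>0$.
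\end{lem}

\begin{proof}
We count along $\seg{\rho,\pi(\zeta)}$. By Lemma~\ref{lem:sides}, $Z_\eps$ is a functional of the \textsc{Poisson} point process attached to $-X$. For any $l>0$, the atoms with local time larger than $l$ contribute a bounded amount. By the zero-one law for this point process near $l=0$, it suffices to show that the event has positive probability. We use the second moment method. Below, $c$ and $C$ are positive constants that depend only on the law of $X$.

For $j\ge2$, set $a_j=2^{-j}$, $p_j=a_j\,n(2a_j)$, $T_j=\inf\{t:x(t)>2a_j\}$ and
\[
A_j=\Bigl\{T_j<\zeta,\ \inf_{[T_j,\zeta]}x\in(a_j/2,a_j)\Bigr\}.
\]
On $A_j$, the point $\pi(T_j)$ has height at least $2a_j$, and it lies in a side subtree attached at a height in $(a_j/2,a_j)$. The height of this subtree exceeds $a_j$, hence also its height of attachment. Distinct indices give distinct subtrees, so
\[
Z_{a_m}\ge Y_m:=\sum_{j=2}^m\1_{A_j}.
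\]

\textit{First moment.} Let $f_j(z)=\P\bigl(z+I_\be\in(a_j/2,a_j)\bigr)$. The density of $-I_\be$ is bounded, and it is bounded away from $0$ on $[0,1]$. So $f_j\le Ca_j$ everywhere and $f_j\ge ca_j$ on $[2a_j,1]$. By \eqref{eq:WH} and the strong \textsc{Markov} property under $N$,
\[
k\,\bP^+(A_j)=N\bigl(e^{-T_j}f_j(x(T_j));\ T_j<\zeta\bigr).
\]
This is at most $Ca_jn(2a_j)$. Restricting to $\{h\le1\}$, it is at least
\[
ca_j\,N\bigl(e^{-\zeta};\ 2a_j<h\le1\bigr)\ge ca_j\bigl(n(2a_j)-n(1)-k\bigr).
\]
Hence
\begin{equation}\label{eq:first}
cp_j-Ca_j\le\bP^+(A_j)\le Cp_j.
\end{equation}
In particular the sequence $(p_j)$ is bounded. With $\Sigma_m=\sum_{j=2}^mp_j$, a dyadic decomposition gives
\begin{equation}\label{eq:LambdaSigma}
\Lambda(a_m)\le\sum_{i=0}^{m-1}2^{-i}\,n(2^{-i-1})=4\Sigma_{m+1}\le4\Sigma_m+C.
\end{equation}
So $\Sigma_m\to\infty$, and by \eqref{eq:first} the mean of $Y_m$ is at least $c\Sigma_m$ for large $m$.

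\textit{Second moment.} Let $2\le i<j$, so that $a_j\le a_i/2$, and let $\sigma=\inf\{t>T_j:x(t)<a_j\}$. On $A_i\cap A_j$ the path goes below $a_j$ after $T_j$, but it stays above $a_i/2$ after $T_i$. Thus $T_j<\sigma<T_i<\zeta$.

Started from $z\in(0,a_j]$, the process accumulates a local time at most $a_j/\beta$ at its infimum before it leaves $(0,\infty)$. To exceed $2a_i$ in the meantime, it must make an excursion of height larger than $a_i$. This has probability at most $a_jn(a_i)/\beta$. We use \eqref{eq:WH}, then the strong \textsc{Markov} property under $N$ at the times $T_i$ and $\sigma$, and we get
\[
k\,\bP^+(A_i\cap A_j)\le N\bigl(f_i(x(T_i));\ T_j<\sigma<T_i<\zeta\bigr)\le n(2a_j)\cdot\frac{a_jn(a_i)}{\beta}\cdot Ca_i\le C\,p_j\,p_{i+1}.
\]
Therefore the mean of $Y_m^2$ is at most $C(\Sigma_m+\Sigma_m^2)$.

By the \textsc{Paley-Zygmund} inequality and \eqref{eq:LambdaSigma}, we have $\bP^+(Y_m\ge c\Lambda(a_m))\ge c$ for all large $m$. With probability at least $c$, this event occurs for infinitely many $m$.
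\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tall}]
In view of Lemma~\ref{lem:descent}, it suffices to prove that
\begin{equation}\label{eq:excess}
\limsup_{\eps\to0}Z_\eps/\Lambda(\eps)>1/\beta\qquad N^c\text{-a.e.}
\end{equation}
For an excursion $x$ that ends continuously and $s\in(0,\zeta)$, the side subtrees along $\seg{\rho,\pi(s)}$ are those of the piece $x_{[0,s]}$ together with those of the piece $x_{[s,\zeta]}$. So $Z_\eps$ is the sum of the counts for these two pieces. We show that, for $N^c$-almost every $x$ and almost every $s$, the first piece satisfies the conclusion of Lemma~\ref{lem:ascent} and the second one that of Lemma~\ref{lem:descent}. This will prove \eqref{eq:excess}.

For the first piece this follows from \eqref{eq:WH}. For the second, let $B$ be a $\bP^-$-negligible set. By \eqref{eq:creep}, the set $R=\{y>0:Q_y(B)>0\}$ is \textsc{Lebesgue}-null. The \textsc{Markov} property gives
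\[
N^c\int_0^\zeta\1_B(x_{[s,\zeta]})\,\dd s=N\int_0^\zeta Q_{x(s)}(B)\,\dd s\le N\int_0^\zeta\1_R(x(s))\,\dd s.
\]
The variable $X_\be$ has a density, since it is the sum of $I_\be$ and an independent variable. Hence, from any starting point, $X$ almost surely spends no time in $R$. By the \textsc{Markov} property under $N$ at arbitrarily small times, the right-hand side vanishes.
\end{proof}

\subsection{Lemma~\ref{lem:thick}: the set of branching heights}

\begin{proof}[Proof of Lemma~\ref{lem:thick}]
Up to replacing $X$ by $-X$, we can choose $\lambda_j\to\infty$ such that $\phi(\lambda_j)/\widehat\phi(\lambda_j)\to\infty$ and $\phi(\lambda_j)\wedge\widehat\phi(\lambda_j)\ge j^2$. We use the representation of Lemma~\ref{lem:sides} under $\bP^-$. The $l_i$ are dense, so the closure of the set of the $t(C)$ is the closed range of $H$ on $[0,E]$. The range of $H$ on $[0,l]$ has \textsc{Lebesgue} measure $\beta l$, and its gaps are the jumps of $H$. For $l<E$ we thus have
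\[
G_\lambda(H_l)=\lambda\beta l+\sum_{l_i\le l}\bigl(1-e^{-\lambda u_i}\bigr).
\]
For a fixed $l$, the right-hand side has mean $l\phi(\lambda)$ and variance at most $l\phi(\lambda)$. By \textsc{Chebyshev}'s inequality and the \textsc{Borel-Cantelli} lemma, almost surely $G_{\lambda_j}(H_l)/\phi(\lambda_j)\to l$ for all rational $l<E$. As $G_\lambda$ is non-decreasing, the property
\[
\liminf_{j\to\infty}G_{\lambda_j}(\delta)/\phi(\lambda_j)>0\quad\text{for all small enough }\delta>0
\]
holds $\bP^-$-almost surely. Under $\bP^+$, the same argument shows that $G_{\lambda_j}(\delta)=O(\widehat\phi(\lambda_j))$ for small $\delta$, so the property fails almost surely.
\end{proof}

\subsection{Lemma~\ref{lem:spitzer}: from time to space}

\begin{proof}[Proof of Lemma~\ref{lem:spitzer}]
We first show that there is a universal constant $C_0$ with the following property. For every non-deterministic \textsc{Lévy} process $Y$, there is $t_0>0$ such that
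\begin{equation}\label{eq:window}
\int_0^{t_0}\E\bigl[1-e^{-|Y_t|}\bigr]\frac{\dd t}t\le C_0\quad\text{and}\quad\int_{t_0}^\infty\E\bigl[e^{-|Y_t|}\bigr]\frac{\dd t}t\le C_0.
\end{equation}
Write $Y_t=bt+M_t+J_t$, where $J$ is the sum of the jumps larger than $1$ in absolute value and $M$ is a centred martingale. Let $K>0$ be the Gaussian variance plus the integral of $1\wedge z^2$ against the \textsc{Lévy} measure. Then $\E[M_t^2]\le tK$ and $\P(J_t\neq0)\le tK$. We take $t_0=1/(K\vee|b|)$ and we distinguish three ranges.
\begin{itemize}
\item For $t\le t_0$, we have $\E[1-e^{-|Y_t|}]\le t|b|+\sqrt{tK}+tK\le3\sqrt{t/t_0}$.
\item For $t\ge1/K$, we use the classical bound $\sup_z\P(Y_t\in[z,z+1])\le C(tK)^{-1/2}$ on the concentration function of an infinitely divisible law, where $C$ is universal \cite[Chapter~III]{Pet75}. It gives $\E[e^{-|Y_t|}]\le C'(tK)^{-1/2}$.
\item If $|b|>K$ and $1/|b|\le t\le1/K$, then \textsc{Chebyshev}'s inequality gives $\E[e^{-|Y_t|}]\le e^{-t|b|/2}+tK+4/(t|b|)$.
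\end{itemize}
Integrating these bounds against $\dd t/t$ proves \eqref{eq:window}.

Now fix $\eps\in(0,1)$. The integral $\int_0^\eps\E[1-e^{-\lambda|X_t|}]\,\dd t/t$ is finite by \eqref{eq:window}, and it increases continuously from $0$ to $\infty$ with $\lambda$. Choose $\lambda$ for which it equals $C_0+1$. The time $t_0$ attached to $Y=\lambda X$ must then be smaller than $\eps$, so $\int_\eps^1\E[e^{-\lambda|X_t|}]\,\dd t/t\le C_0$. By \eqref{eq:fristedt}, applied to $X$ and $-X$,
\begin{align*}
\log\frac{1+\widehat\phi(\lambda)/\widehat k}{1+\phi(\lambda)/k}
&=\int_0^\infty e^{-t}\,\E\bigl[\sgn(X_t)\bigl(1-e^{-\lambda|X_t|}\bigr)\bigr]\frac{\dd t}t\\
&=2\int_\eps^1\Bigl(\P(X_t>0)-\frac12\Bigr)\frac{\dd t}t+O(1),
\end{align*}
with an error bounded uniformly in $\eps$. Under \eqref{eq:skew}, the left-hand side is therefore an unbounded function of $\lambda$. It is continuous on $[0,\infty)$, and both $\phi$ and $\widehat\phi$ tend to infinity. The lemma follows.
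\end{proof}

\subsection{Lemma~\ref{lem:gauss}: exchanging two excursions}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
Here $\beta$ and $\widehat\beta$ are both positive. Let $Q^\uparrow_y$ be the time reversal of $\widehat Q_y$. It is a non-zero measure on paths that start at their minimum and end at height $y$. We introduce the finite measure
\[
M=\int_0^\infty e^{-y}\,Q^\uparrow_y*Q_y\,\dd y.
\]
It is carried by paths that start and end at $0$ and are positive in between. It charges arbitrarily high paths, so it is not carried by a single path. We claim that
\begin{equation}\label{eq:insertion}
\bP*M*M*\bP\ll\bP.
\end{equation}

If $\bP(B)=0$, then almost surely the set $\{t:X_{[0,t]}\in B\}$ is \textsc{Lebesgue}-null. By the strong \textsc{Markov} property, this gives $\bP*\bP*\bP\ll\bP$, and $Q_y*\bP\ll\bP$ for every $y$. By time reversal, $\bP*Q^\uparrow_y\ll\bP$ for every $y$. Now the left-hand side of \eqref{eq:insertion} equals
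\[
\iint e^{-y-y'}\,(\bP*Q^\uparrow_y)*(Q_y*Q^\uparrow_{y'})*(Q_{y'}*\bP)\,\dd y\,\dd y'.
\]
Let $B$ be $\bP$-negligible. For $\bP$-almost every middle piece $z$, the set $\{(w,w'):wzw'\in B\}$ is negligible for $\bP\otimes\bP$. It is then negligible for $(\bP*Q^\uparrow_y)\otimes(Q_{y'}*\bP)$, for all $y$ and $y'$ at once. Moreover, \eqref{eq:creep} for $X$ and $-X$ gives
\[
\iint Q_y*Q^\uparrow_{y'}\,\dd y\,\dd y'\ll\bP^-*\bP^+=\bP.
\]
This proves \eqref{eq:insertion}.

Let $\mathcal G$ be a \textsc{Borel} set of full $\bP$-measure. By \eqref{eq:insertion} and symmetry, for $\bP\otimes M\otimes M\otimes\bP$-almost every $(w,e,e',w')$, both $wee'w'$ and $we'ew'$ belong to $\mathcal G$. These two paths have the same tree, obtained by grafting $\T_e$ and $\T_{e'}$ at the junction point of $\T_{ww'}$. They are distinct when $e\neq e'$, which happens on a set of positive measure. So $\bP$ is not rigid.

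Finally, let $\mathcal G'$ be a \textsc{Borel} set that carries the finite excursions under $N$. We apply the above with $\mathcal G$ the set of paths all of whose completed excursions above the infimum belong to $\mathcal G'$. On a set of positive measure, $e\neq e'$, the path $w$ ends strictly above its infimum, and $ww'$ later goes strictly below this infimum. Then $ee'$ and $e'e$ lie inside completed excursions of the two paths. These excursions are distinct elements of $\mathcal G'$ with the same tree. So $N$ is not rigid.
\end{proof}

\end{document}
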